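\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Integral points on character varieties of punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tuples of traces of $n$ matrices in $\SL_2(\Z)$ with product $1$ have positive lower density in $\Z^n$ if and only if $n\geq 4$. In particular, a positive proportion of the Fricke cubic surfaces, which are the relative character varieties of the four-holed sphere, have an integral point.
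\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For $\mathbf{k}\in\Z^4$, the \emph{Fricke surface} $V_{\mathbf{k}}$ is the affine cubic surface
\begin{equation}\label{fricke}
\begin{split}
x^2+y^2+z^2+xyz={}&(k_1k_2+k_3k_4)x+(k_1k_4+k_2k_3)y+(k_1k_3+k_2k_4)z\\
&+4-k_1^2-k_2^2-k_3^2-k_4^2-k_1k_2k_3k_4.
\end{split}
\end{equation}
It is the moduli space of $\SL_2$-local systems on the four-holed sphere with boundary traces $\mathbf{k}$, and also the monodromy surface of the sixth Painlev\'e equation. For any number $n$ of holes, put
\[
\mathcal{T}_n:=\{(\tr A_1,\dots,\tr A_n): A_i\in\SL_2(\Z),\ A_1\cdots A_n=1\},
\]
and let $\mathcal{T}_n(T):=\mathcal{T}_n\cap[-T,T]^n$. Describing $\mathcal{T}_n$ is an integral version of the rank two Deligne--Simpson problem, for which see \cite{Kos}. If $\mathbf{k}\in\mathcal{T}_4$, then $(\tr A_1A_2,\tr A_2A_3,\tr A_1A_3)$ is an integral point of $V_{\mathbf{k}}$.

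The relative character varieties of an orientable surface with boundary have dimension two in just two cases. The first is the one-holed torus, which gives the Markoff surfaces $x^2+y^2+z^2-xyz=k$. Ghosh and Sarnak \cite{GS} proved that almost all of the locally soluble Markoff surfaces have an integral point. The second case is \eqref{fricke}. To our knowledge, it was not known whether a positive proportion of these surfaces have one. Our main result answers this question, and determines the order of magnitude of $\#\mathcal{T}_n(T)$ for every $n\geq4$.

\begin{theorem}\label{main}
There are absolute constants $c,T_0>0$ such that
\[
\#\mathcal{T}_n(T)\geq (cT)^n
\]
for all $n\geq4$ and $T\geq T_0$. If $n\leq3$, then $\#\mathcal{T}_n(T)=o(T^n)$.
\end{theorem}

\begin{corollary}
The set of $\mathbf{k}\in\Z^4$ with $V_{\mathbf{k}}(\Z)\neq\emptyset$ has positive lower density.
\end{corollary}

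\begin{remark}
We do not prove that almost all locally soluble surfaces \eqref{fricke} have an integral point. That statement, the full analog of the theorem of Ghosh and Sarnak, remains open.
\end{remark}

The Diophantine study of these moduli spaces was begun by Whang \cite{Wha}, who showed that the non-degenerate integral points form finitely many orbits under the mapping class group. The work closest to ours is that of Dao \cite{Dao} on the Brauer group of \eqref{fricke}. He proves that a positive proportion of the surfaces have no algebraic Brauer--Manin obstruction to the integral Hasse principle, and he gives failures of that principle which this obstruction does not explain. Coccia and Litt \cite{CL} study Zariski density of integral points after an extension of the ground ring, and Kingsbury-Neuschotz \cite{KN} studies strong approximation for \eqref{fricke}.

Like Ghosh and Sarnak, we fibre into conics by fixing a small coordinate $x$, and then take a second moment over the fibres. Their parameter occurs linearly, so that their variance counts points on quadrics in four variables. For \eqref{fricke} the corresponding count involves two inhomogeneous quadrics in six variables, and we know no asymptotic formula for it. We arrange matters so that an upper bound sieve is enough. A sieve can detect whether a conic has a rational point, but it cannot see the class group of $\Q(\sqrt{x^2-4})$, which governs the integral points. We therefore keep only those conics whose constant term has so many prime factors that every ideal class is reached. For $n=4$ this forces $x=(\log T)^{2\log2+o(1)}$.

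The idea of covering a class group by the prime factors of an integer appears in work of Bourgain and Fuchs \cite{BF}, and related thresholds were studied by Blomer and Granville \cite{BG} and by Green and Soundararajan \cite{GrS}. In our problem the expected number of useful fibres is only of constant order, so no unbounded factor may be lost at any stage. We rely on the sharp covering argument of Erd\H{o}s and R\'enyi \cite{ER} and on the uniform Chebotarev theorem of Thorner and Zaman \cite{TZ}. For $n\geq5$ we attach one pair of pants at a time.

\subsection{Structure of the paper}
Section \ref{prelim} translates the problem into one about ideals, selects the values of $x$, and records the local densities. Section \ref{sieve} gives a lower bound for one fibre and an upper bound for two. The covering of the class group is the subject of Section \ref{cover}, and Theorem \ref{main} is deduced in Section \ref{proof}. The appendix proves an equidistribution estimate used in Section \ref{sieve}.

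\subsection{Notation}
The parameter $T$ is large, $\LL:=\log T$ and $\ell:=\log\log T$. The letter $p$ denotes a prime, and $\omega(s)$ is the number of primes dividing $s$. We write $N$ for the norm and a bar for conjugation in a quadratic field. Implied constants are absolute unless we say otherwise, except that they may depend on $\epsilon$.

\section{Preliminaries}\label{prelim}

\subsection{Matrices and ideals}
Set
\[
\kappa(a,b,x):=a^2+b^2+x^2-abx-4.
\]
For an integer $|x|\geq3$, let $D_x:=x^2-4$, $K_x:=\Q(\sqrt{D_x})$ and $\varepsilon:=(x+\sqrt{D_x})/2$. Every $\Q$-linear map $A:K_x\to K_x$ has the form $t\mapsto\alpha t+\beta\bar t$, with trace $\alpha+\bar\alpha$ and determinant $N\alpha-N\beta$. If $\det A=1$, then $A^{-1}$ is $t\mapsto\bar\alpha t-\beta\bar t$, so $B:=A^{-1}\varepsilon$ has trace $\bar\alpha\varepsilon+\alpha\bar\varepsilon$. Solving for $\alpha$, we see that the factorizations $\varepsilon=AB$ with $\det A=\det B=1$, $\tr A=a$ and $\tr B=b$ are given exactly by
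\begin{equation}\label{param}
\alpha=\frac{a\varepsilon-b}{\sqrt{D_x}},\qquad \beta=\frac{\eta}{\sqrt{D_x}},\qquad \eta\in K_x,\quad N\eta=\kappa(a,b,x).
\end{equation}

We call $x$ \emph{regular} if $x\geq5$ and $D_x$ is squarefree. Then $x$ is odd, $D_x\equiv5\bmod 8$, and the ring of integers of $K_x$ is $\Z[\varepsilon]$. Let $\chi_x$ be the quadratic character of $K_x$, let $G_x$ be its class group, and put $h_x:=\#G_x$.

\begin{definition}
Let $x$ be regular. A non-zero integer $m$ is an \emph{$x$-norm} if it is coprime to $D_x$ and $|m|$ is the norm of an ideal of $\Z[\varepsilon]$. A list of split primes $p_1,\dots,p_k$ \emph{fills} $G_x$ if every class contains a product $\prod_{i\in S}\p_i$ with $S\subseteq\{1,\dots,k\}$, where $\p_i$ is a fixed prime above $p_i$.
\end{definition}

Replacing $\p_i$ by $\bar\p_i$ translates the set of classes of these products, so the choice of the $\p_i$ does not matter.

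\begin{lemma}\label{lattice}
Let $x$ be regular and let $\kappa(a,b,x)$ be an $x$-norm. Let $\p_1,\dots,\p_k$ lie above distinct split primes dividing $\kappa(a,b,x)$. Then there are a factorization $\varepsilon=AB$ as in \eqref{param} and a fractional ideal $I$ such that $A$ and $B$ preserve $I\prod_{i\in S}\p_i$ for every $S$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(a,b,x)$. If $p\mid x\mp2$, then
\begin{equation}\label{square}
\kappa\equiv(a\mp b)^2\bmod p.
\end{equation}
So $\kappa$ is a local norm at the ramified primes. It has even valuation at the inert primes, and $K_x$ is real. By the Hasse norm theorem, $\eta$ exists. As $B=(a-A)\varepsilon$, it suffices to find ideals stable under $A$, and we do so one prime at a time.

Let $p\nmid D_x$. Then $\alpha$ is integral at $p$, and $I$ is stable at $p$ as soon as $\eta\bar I\subseteq I$ there. If $p$ is inert, take $v_p(I)=0$. If $p=\p\bar\p$ is split, then $v_{\p}(\eta)+v_{\bar\p}(\eta)=v_p(\kappa)$, so the inclusion holds whenever
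\[
v_{\bar\p}(I)=v_{\bar\p}(\eta)\qquad\text{and}\qquad 0\leq v_{\p}(I)\leq v_p(\kappa).
\]
We take this value of $v_{\bar\p}(I)$ and $v_{\p}(I)=0$, choosing $\p=\p_i$ when $p=N\p_i$. Multiplying by $\p_i$ then keeps the ideal stable.

Finally, let $\p^2=(p)$. Both $\eta$ and $a\varepsilon-b$ are units at $\p$ with norm congruent to $\kappa$, and conjugation is trivial modulo $\p$. Hence $a\varepsilon-b+(-1)^i\eta\equiv0\bmod\p$ for some $i\in\{0,1\}$. For $t$ integral at $\p$ we have
\[
A\big(D_x^{i/2}t\big)=D_x^{(i-1)/2}\big((a\varepsilon-b)t+(-1)^i\eta\bar t\,\big),
\]
and the last factor is divisible by $\p$. So we may take $v_{\p}(I)=i$.
\end{proof}

\begin{proposition}\label{criterion}
Let $x$ be regular.
\begin{enumerate}
\item Suppose that $\kappa(a,b,x)$ is an $x$-norm whose split prime divisors fill $G_x$. Then every matrix of trace $x$ in $\SL_2(\Z)$ equals $AB$ for some $A,B\in\SL_2(\Z)$ with traces $a,b$.
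\item Suppose that $\kappa(a,b,x)$ and $\kappa(c,d,x)$ are $x$-norms, and that their two lists of split prime divisors together fill $G_x$. Then $(a,b,c,d)\in\mathcal{T}_4$.
\end{enumerate}
\end{proposition}
\begin{proof}
A matrix of trace $x$ makes $\Z^2$ into a $\Z[\varepsilon]$-module isomorphic to a fractional ideal. In case (1), the stable ideals of Lemma \ref{lattice} meet every class, and so one of them is isomorphic to this module.

In case (2), apply the lemma to $(a,b)$ and to $(d,c)$. We get $\varepsilon=AB=A'B'$, with stable ideals $I\mathfrak{c}$ and $I'\mathfrak{c}'$ respectively. By hypothesis we can choose $\mathfrak{c}\bar{\mathfrak{c}}'$ in the class of $I'I^{-1}$, and then $I\mathfrak{c}$ and $I'\mathfrak{c}'$ are in the same class. After conjugating $A'$ and $B'$ by an element of $K_x^\times$, all four maps preserve one lattice, and $ABB'^{-1}A'^{-1}=1$.
\end{proof}

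\subsection{Good traces}
By Page's theorem \cite[Ch.~14]{Dav}, for a suitable $c_0>0$ at most one primitive real character of conductor at most $\LL^8$ has an $L$-function with a real zero exceeding $1-c_0/\ell$. If it exists, let $p^*$ be the largest prime factor of its conductor. Since $L(1,\chi)\neq0$ for each fixed $\chi$, the prime $p^*$ tends to infinity with $T$. If it does not exist, conditions involving $p^*$ are void.

\begin{definition}
Let $B_0$ be a large absolute constant. A regular $x\in[\LL^{1/2},\LL^2]$ is \emph{good} if
\[
p^*\nmid D_x,\qquad\sum_{p\mid D_x}\frac1p\leq B_0,\qquad\Big|\sum_{p\leq\LL^{1/10}}\frac{\chi_x(p)}p\Big|\leq B_0.
\]
A good $x$ is \emph{compatible} with a good $y$ if $D_y\nmid D_x$ and $|\sum_{p\leq\LL^{1/10}}\chi_x(p)\chi_y(p)/p|\leq B_0$.
\end{definition}

\begin{lemma}\label{many}
Let $\LL^{1/2}\leq X\leq\LL^2/2$. At least $X/4$ integers in $(X,2X]$ are good. The same holds if we also require compatibility with a given good $y$.
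\end{lemma}
\begin{proof}
An odd $x\geq5$ is regular when $x-2$ and $x+2$ are squarefree, so the regular integers have density $\prod_p(1-2/p^2)>0.3$. The largest prime factor of $D_y$ tends to infinity with $T$, as does $p^*$. Thus the two non-divisibility conditions exclude $o(X)$ integers. The mean of $\sum_{p\mid D_x}1/p$ is $O(1)$. For odd $p$ we have $\sum_{x\bmod p}\big(\frac{x^2-4}p\big)=-1$. Hence, for any $|c_p|\leq1$,
\[
\sum_{X<x\leq2X}\Big|\sum_{2<p\leq\LL^{1/10}}\frac{c_p}p\Big(\frac{x^2-4}p\Big)\Big|^2\ll X+\sum_{p,p'\leq\LL^{1/10}}\frac1{pp'}\Big(\frac X{pp'}+pp'\Big)\ll X.
\]
By Markov's inequality, the remaining conditions exclude $O(X/B_0)$ integers.
\end{proof}

We use the following case of \cite[Theorem 1.4]{TZ}. Let $F/E$ be an abelian extension with group $\Gamma$, where $[E:\Q]\leq2$. Let $\mathcal{D}$ be $4|\operatorname{disc}E|$ times the largest norm of the conductor of a character of $\Gamma$. There are absolute $c_1,c_2>0$ such that, for $t\geq\mathcal{D}^{c_1}$, the number of primes of $E$ with norm at most $t$ and a given Frobenius element is
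\begin{equation}\label{chebotarev}
\frac{\operatorname{Li}(t)-\theta_1\operatorname{Li}(t^{\beta_1})}{\#\Gamma}\Big(1+O\big(e^{-c_2\log t/\log\mathcal{D}}+e^{-c_2\sqrt{\log t}}\big)\Big).
\end{equation}
Here $|\theta_1|\leq1$, and $\theta_1=0$ unless the $L$-function of a real character of $\Gamma$ has an exceptional real zero $\beta_1$.

\begin{lemma}\label{primes}
Let $x$ be good. In the statements that mention $y$, let $x$ be compatible with the good integer $y$.
\begin{enumerate}
\item For $\chi\in\{\chi_x,\chi_x\chi_y\}$ and $t\geq\LL^{1/10}$ we have $\sum_{p\leq t}\chi(p)/p\ll1$. Moreover $h_x\log(2h_x)\ll x$.
\item Let $W$ be a sufficiently large constant, let $T$ be large in terms of $W$, and put $\ell_W:=\log(\LL/(W^2\ell))$. For every $\mathcal{C}\in G_x$, summing over primes of degree one,
\[
\sum_{\substack{\p\in\mathcal{C}\\ \LL^W<N\p\leq T^{1/W}}}\frac1{N\p}=\frac{\ell_W+O(1/W)}{h_x}.
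\]
With the extra condition $\chi_y(N\p)=1$, the same holds with $2h_x$ in place of $h_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the Hilbert class field of $K_x$. We apply \eqref{chebotarev} to $K_x/\Q$, $\Q(\sqrt{D_xD_y})/\Q$, $H/K_x$ and $HK_y/K_x$. Some prime ramifies in $K_y$ but not in $H$, so the last extension has group $G_x\times\{\pm1\}$. In each case $\mathcal{D}$ and $\#\Gamma$ are at most $\LL^{O(1)}$. By genus theory, the $L$-function of a real character of $\Gamma$ is a product of Dirichlet $L$-functions of real characters, with conductors dividing $D_x$ or $D_xD_y$. These conductors are prime to $p^*$, so $\beta_1\leq1-c_0/\ell$.

Thus \eqref{chebotarev} equals $\operatorname{Li}(t)/\#\Gamma$ with relative error $O(e^{-c_3\log t/\ell}+e^{-c_3\sqrt{\log t}})$, for some $c_3>0$. By partial summation, the sum of $1/N\p$ over $t_1<N\p\leq t_2$ with given Frobenius element is
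\[
\frac1{\#\Gamma}\Big(\log\frac{\log t_2}{\log t_1}+O\Big(\frac{\ell}{\log t_1}\Big)\Big),
\]
provided that $t_1\geq\LL^{c_4}$ for a large absolute $c_4$. Primes of degree two contribute $O(t_1^{-1/2})$, which the error term absorbs. This proves (2). It also bounds the part $p>\LL^{c_4}$ of the sum in (1), and the primes between $\LL^{1/10}$ and $\LL^{c_4}$ contribute $O(1)$ trivially. In particular $L(1,\chi_x)\ll1$. The fundamental unit exceeds $\sqrt{D_x}/2$, so the class number formula gives $h_x\ll x/\log x$.
\end{proof}

\subsection{Local densities}
A \emph{family of type $j\in\{1,2\}$} consists of a uniformly random point $u$ of $\Omega:=(T/2,T]^j\cap\Z^j$ together with the following data:
\[
\begin{array}{lll}
j=1:&\kappa_x(u):=\kappa(y,u,x),&Q:=D_xD_y,\\[2pt]
j=2:&\kappa_x(u):=\kappa(u_1,u_2,x),&Q:=D_x.
\end{array}
\]
In type $1$, the good integer $y$ is fixed. From now on $x$ is always good, and in type $1$ it is compatible with $y$. In that case $\kappa_x$ is a monic quadratic whose discriminant $Q$ is not a square.

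Let $\rho(q)=\rho_x(q)$ be the proportion of residues $u\bmod q$ with $q\mid\kappa_x(u)$. This function is multiplicative, and for odd $p$ we have
\begin{equation}\label{rho}
p\rho(p)=\begin{cases}1+\chi_x(p)\chi_y(p)&\text{in type }1,\\ 1-\chi_x(p)/p&\text{in type }2.\end{cases}
\end{equation}
For $p\nmid2Q$ and $k\geq1$, Hensel's lemma gives $\rho(p^k)=\rho(p)p^{1-k}$. For odd $a$ we have $\kappa(a,b,x)\equiv b(b+1)\bmod2$, so Hensel's lemma also gives $\rho(4)-\rho(8)\gg1$. By Lemma \ref{primes},
\begin{equation}\label{mertens}
\sum_{2<p<t}\rho(p)=\log\log t+O(1)\qquad(t\geq\LL).
\end{equation}
We say that $p$ is \emph{usable} if $\chi_x(p)=1$ and, in type $1$, also $\chi_y(p)=1$. Such primes do not divide $2Q$. Put $g(p):=\rho(p)-\rho(p^2)$, and extend $g$ multiplicatively to squarefree integers. At usable primes, $g(p)=2/(jp)+O(p^{-2})$ and $g(p)\geq p^{-2}$.

For $x_1\neq x_2$, let $\theta(q)$ be the proportion of residues $u\bmod q$ at which both $\kappa_{x_1}$ and $\kappa_{x_2}$ vanish, and put $\Theta(x_1,x_2):=\sum_{p>2}\theta(p)$.

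\begin{lemma}\label{common}
For any $C>0$, any $x_1$, and $\LL^{1/2}\leq X\leq\LL^2/2$, we have
\[
\sum_{X<x_2\leq2X,\ x_2\neq x_1}e^{C\Theta(x_1,x_2)}\ll_C X.
\]
\end{lemma}
\begin{proof}
Suppose that $p\nmid2(x_1-x_2)$ divides both $\kappa(a,b,x_1)$ and $\kappa(a,b,x_2)$. Then
\[
ab\equiv x_1+x_2,\qquad a^2+b^2\equiv x_1x_2+4\pmod p.
\]
These congruences determine $(a\pm b)^2$, so $\theta(p)\leq4/p^2$ in type $2$. In type $1$ they imply that $p$ divides $R_0:=(x_1+x_2)^2+y^2(y^2-4-x_1x_2)$. We have $R_0\neq0$, since otherwise $(x_1+x_2)/y$ would be a rational root of $\kappa_{x_1}$.

In either case $\Theta\leq O(1)+\sum_{p\mid P(x_2)}2/p$, where $P$ is a monic integer polynomial of degree at most $3$ with $0<|P(x_2)|\leq\LL^{O(1)}$. As $P(x_2)$ has $O(\ell)$ prime factors, those exceeding $\ell$ contribute $O(1)$. For some $C'=C'(C)$, the sum in the lemma is therefore
\[
\ll_C\sum_{X<x_2\leq2X}\ \prod_{p\leq\ell,\ p\mid P(x_2)}\Big(1+\frac{C'}p\Big)\leq\sum_{d\mid\prod_{p\leq\ell}p}\frac{(3C')^{\omega(d)}}d\Big(\frac Xd+1\Big)\ll_C X.\qedhere
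\]
\end{proof}

\section{Sieve analysis}\label{sieve}
We need the fundamental lemma \cite[\S6.5]{IK} in the following form. Let $(a_m)$ be a finite non-negative sequence and $\mathcal{Z}$ a set of primes below $Z$. For squarefree $d$ composed of these primes, suppose that $\sum_{d\mid m}a_m=\gamma(d)Y+R_d$, where $\gamma$ is multiplicative and $0\leq\gamma(p)\leq\min(C/p,1-1/C)$. Then there is $\sigma=\sigma(C)$ such that the sum of $a_m$ over the $m$ with no prime factor in $\mathcal{Z}$ equals
\[
\vartheta\, Y\prod_{p\in\mathcal{Z}}(1-\gamma(p))+O\Big(\sum_{d\leq Z^\sigma}|R_d|\Big),\qquad \tfrac12\leq\vartheta\leq2.
\]
In both of our applications $C$ is absolute. We fix $\sigma$ accordingly and put
\[
\delta:=10^{-4}/(\sigma+2),\qquad Z:=T^\delta.
\]

Fix a family. Let $s<Z$ be a squarefree product of usable primes. We write $\mathcal{E}_x(s)$ for the event that $\kappa_x(u)$ is an $x$-norm of the form $\pm4sm'$, where $m'$ has no prime factor below $Z$. For fixed $x$ these events are disjoint. The goal of this section is the following pair of bounds.

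\begin{theorem}\label{sieve-thm}
We have
\begin{equation}\label{lower}
\PP(\mathcal{E}_x(s))\gg g(s)/\LL.
\end{equation}
If $x_1\neq x_2$ and $s_0=\gcd(s_1,s_2)$, then
\begin{equation}\label{upper}
\PP(\mathcal{E}_{x_1}(s_1)\cap\mathcal{E}_{x_2}(s_2))\ll\frac{e^{\Theta(x_1,x_2)}}{\LL^2}\,\rho_{x_1}\Big(\frac{s_1}{s_0}\Big)\rho_{x_2}\Big(\frac{s_2}{s_0}\Big)\theta(s_0)\prod_{p\mid s_1s_2}e^{4/p}.
\end{equation}
\end{theorem}

\subsection{A weighted count}
Let $r:=1*\chi_x$, which counts ideals of given norm. Let $\Omega^*$ be the set of $u\in\Omega$ for which $\kappa_x(u)\equiv4\bmod8$ and $\gcd(\kappa_x(u),Q)=1$. For such $u$, write $m(u):=|\kappa_x(u)|/4$. The conditions defining $\Omega^*$ have local density
\[
\varpi:=(\rho(4)-\rho(8))\prod_{p\mid Q}(1-\rho(p)).
\]
For $p\nmid2Q$ and $v\geq0$, set
\begin{equation}\label{euler}
E_p(v):=\sum_{k\geq0}\chi_x(p)^k\rho(p^{\max(k,v)})=\sum_{i\geq v}r(p^i)\big(\rho(p^i)-\rho(p^{i+1})\big).
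\end{equation}

\begin{lemma}\label{weighted}
If $q\leq T^{10^{-4}}$ is coprime to $2Q$, then
\[
\sum_{u\in\Omega^*,\ q\mid m(u)}r(m(u))=2\varpi(T/2)^j\prod_{p\nmid2Q}E_p(v_p(q))+O(T^{j-1/300}).
\]
\end{lemma}
\begin{proof}
We may assume that $\rho(q)>0$, since otherwise the sum and the product both vanish. By \eqref{square} and quadratic reciprocity, $\chi_x(m(u))=1$ on $\Omega^*$. So complementary divisors of $m(u)$ have the same character value.

Divide $(T/2,T]^j$ into $O(T^{1/100})$ boxes $\mathcal{B}$ with sides of length $\asymp T^{199/200}$. We have $|\kappa_x|\asymp x^{j-1}T^2$, and the gradient is $O(x^{j-1}T)$. Hence $\sqrt{m(u)}=M(1+O(T^{-1/200}))$ on each box, for some $T\ll M\ll T\LL$. It follows that
\[
r(m(u))=2\sum_{d\mid m(u),\ d\leq M}\chi_x(d)+O\big(\#\{d\mid m(u):d-M\ll MT^{-1/200}\}\big).
\]
We sum this over $u\in\mathcal{B}\cap\Omega^*$ with $q\mid m(u)$. The indicator of $\Omega^*$ is a combination of the conditions $l\mid\kappa_x(u)$ for $l\mid8Q$, with coefficients $0,\pm1$. Fix $l$ and $\gcd(d,q)$, and put $c:=\operatorname{lcm}(d,q)$. Then $c$ determines $d$. It runs over an interval intersected with some classes modulo $R:=2Qq^2$, all prime to $2Q$, and $\chi_x(d)$ is constant on each class.

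By Proposition \ref{level}, we may replace the number of $u$ attached to $d$ by $\varpi\rho(\operatorname{lcm}(d,q))\operatorname{vol}\mathcal{B}$, in both terms. Over all boxes the cost is $O(q^5\LL^{O(1)}T^{j-1/100})$. Since $\rho(d)\ll d^{\epsilon-1}$, the divisors near $M$ then contribute $O(T^{j-1/200+\epsilon})$.

It remains to complete the sum over $d\leq M$. Let $F(d):=\chi_x(d)\,d\,\rho(\operatorname{lcm}(d,q))/\rho(q)$ for $d$ prime to $2Q$, and $F(d):=0$ otherwise. This function is multiplicative. Write $F=F_0*F_1$, where $F_0=\chi_x*\chi_y$ in type $1$ and $F_0=\chi_x$ in type $2$. By \eqref{rho}, $F_1(p)\ll1/p$ for $p\nmid2Qq$, and $F_1(p^k)\ll p^{v_p(q)}$ always. Hence $\sum_d|F_1(d)|d^{-3/4}\ll qT^\epsilon$. Also $\sum_{d\leq t}F_0(d)\ll Qt^{1/2}$. It follows that $\sum_{d\leq t}F(d)\ll qT^\epsilon t^{3/4}$, and so $\sum_{d>M}F(d)/d\ll qT^{\epsilon-1/4}$. Finally, $\rho(q)\sum_dF(d)/d$ is the product in the statement.
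\end{proof}

\subsection{Proof of Theorem \ref{sieve-thm}}
For \eqref{lower}, take the integers $m(u)/s$ with $u\in\Omega^*$ and $s\mid m(u)$, weighted by $r(m(u))$. We sift them by the primes $p<Z$ not dividing $2Q$. Lemma \ref{weighted} with $q=sd$ gives the density $\gamma(p)=E_p(v+1)/E_p(v)$, where $v=v_p(s)$. By \eqref{euler},
\[
E_p(0)-E_p(1)=1-\rho(p)\geq\tfrac13,\qquad 0\leq E_p(1)\ll p^{-1},
\]
and for $p\mid s$,
\[
E_p(1)-E_p(2)=2g(p)\gg p^{-1},\qquad 0\leq E_p(2)\ll p^{-2}.
\]
So the fundamental lemma applies. Its main term has order
\[
\varpi T^j\,2^{\omega(s)}g(s)\prod_{p<Z,\ p\nmid2Qs}(1-\rho(p))\prod_{p\geq Z}E_p(0).
\]
Here $E_p(0)=1+\chi_x(p)\rho(p)+O(p^{-2})$, so the last product is $\asymp1$ by Lemma \ref{primes}. By \eqref{mertens}, the main term is $\gg T^j2^{\omega(s)}g(s)/\LL$. As $g(s)\geq Z^{-2}$, this dominates the remainder $O(Z^\sigma T^{j-1/300})$.

Every surviving $u$ of positive weight lies in $\mathcal{E}_x(s)$. Its weight is at most $2^{\omega(s)+3/\delta}$, because $m(u)\leq T^3$ has at most $3/\delta$ prime factors $\geq Z$, counted with multiplicity. This proves \eqref{lower}.

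For \eqref{upper}, consider the $u$ with $s_1\mid\kappa_{x_1}(u)$ and $s_2\mid\kappa_{x_2}(u)$. These conditions have local density $\rho_{x_1}(s_1/s_0)\rho_{x_2}(s_2/s_0)\theta(s_0)$. If this is zero there is nothing to prove, and otherwise it is at least $Z^{-4}$. Sift $\kappa_{x_1}(u)\kappa_{x_2}(u)$ by the primes $5\leq p<Z$ not dividing $s_1s_2$. The density is $\gamma(p)=\rho_{x_1}(p)+\rho_{x_2}(p)-\theta(p)\leq4/p$. By \eqref{mertens},
\[
\prod_p(1-\gamma(p))\ll\LL^{-2}e^{\Theta(x_1,x_2)}\prod_{p\mid s_1s_2}e^{4/p}.
\]
The probability of any condition modulo $q$ differs from its local density by $O(q/T)$. So the remainders contribute $O(Z^{2\sigma+2}/T)$ to the probability, which is negligible. \qed

\section{A covering estimate}\label{cover}
In this section we show that $\log_2x+O(1)$ random usable primes fill $G_x$ with probability at least $1/2$. Large primes behave like uniformly random classes, and for them we adapt the argument of Erd\H{o}s and R\'enyi \cite{ER} to allow a starting set.

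\begin{lemma}\label{er}
Let $G$ be an abelian group of order $h$, let $S\subseteq G$, and let $g_1,\dots,g_k$ be independent uniform elements of $G$. If $2^k\#S\geq2^{11}h\log_2(2h)$, then $S\cdot\{1,g_1\}\cdots\{1,g_k\}=G$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
Choose $k_0$ such that $M:=2^{k_0}\#S$ lies in $[2^9h,2^{10}h)$. Let $\xi_i$ be the proportion of $G$ missed by $S\cdot\{1,g_1\}\cdots\{1,g_{k_0+i}\}$. For $t\in G$, let $R(t)$ count the representations of $t$ as an element of $S$ times a subproduct of $g_1,\dots,g_{k_0}$. The quotient of two different subproducts is uniform, so $\EE\sum_tR(t)^2\leq M+M^2/h$. Hence $\EE\sum_t(R(t)-M/h)^2\leq M$, and $\EE\xi_0\leq h/M\leq2^{-9}$. So $\xi_0\leq2^{-6}$ outside an event of probability at most $1/8$.

Given the earlier elements, $\xi_{i+1}$ has mean $\xi_i^2$. Therefore $\xi_{i+1}\leq2^{i+4}\xi_i^2$ for all $i$, outside an event of probability at most $\sum_i2^{-i-4}=1/8$. Off these two events, $\zeta_i:=2^{i+5}\xi_i$ satisfies $\zeta_0\leq1/2$ and $\zeta_{i+1}\leq\zeta_i^2$. Since $2^{k-k_0}>\log_2h$, we get $\xi_{k-k_0}<1/h$, and so $\xi_{k-k_0}=0$.
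\end{proof}

Small primes are not equidistributed in $G_x$, but there are too many of them to discard. They are handled by a form of the lemma of Davenport, Ankeny and Hasse \cite{ACH}.

\begin{lemma}\label{small}
Let $\p_1,\dots,\p_k$ lie above distinct split primes whose product is at most $x/5$. Then their $2^k$ subproducts lie in distinct classes of $G_x$.
\end{lemma}
\begin{proof}
Otherwise there is a principal ideal $(\xi)$ of squarefree norm $m$, with $1<m\leq x/5$. Multiplying $\xi$ by a power of $\varepsilon$, we may assume that $|\xi|,|\bar\xi|\leq\sqrt{m\varepsilon}$. Then $|\xi-\bar\xi|\leq2x/\sqrt5<\sqrt{D_x}$. As $\xi-\bar\xi\in\sqrt{D_x}\,\Z$, we get $\xi\in\Z$. So $m$ is a square, a contradiction.
\end{proof}

Now take $J\in\{1,2\}$ independent families, at most one of them of type $1$. We mark the objects attached to the $i$th family with a superscript $(i)$. Let $\mathcal{X}$ be the set of good $x$, compatible with $y$ if there is a family of type $1$, that lie in one of the intervals
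\[
(2^k,2^{k+1}],\qquad k\in\Z,\quad J\ell\leq k\leq J\ell+\sqrt\ell.
\]
These intervals lie in the range of Lemma \ref{many}, which gives
\begin{equation}\label{harmonic}
\sum_{x\in\mathcal{X}}\frac1x\asymp\sqrt\ell.
\end{equation}
For $x\in(2^k,2^{k+1}]$ put $\nu_x:=k+C_0$. By Lemma \ref{primes}, the absolute constant $C_0\in\Z$ can be chosen so that $2^{\nu_x}\geq2^{11}h_x\log_2(2h_x)$. If $\lambda=J\ell/2+O(1)$, then Stirling's formula gives
\begin{equation}\label{stirling}
\LL^{-J}\frac{\lambda^{\nu_x}}{\nu_x!}\asymp2^{-\nu_x}e^{-J\ell}\frac{(J\ell)^{\nu_x}}{\nu_x!}\asymp\frac1{x\sqrt\ell}.
\end{equation}

Let $W>1/\delta$ be a large constant. Let $\mathcal{P}^{(i)}_x$ be the set of usable primes for the $i$th family that lie in $[W,\LL^{1/W}]$ or in $(\LL^W,T^{1/W}]$. We call these primes \emph{small} and \emph{large} respectively. Away from $Q$, the usable primes are detected by $(1+\chi_x)(1+\chi_y)/4$ in type $1$ and by $(1+\chi_x)/2$ in type $2$. So Lemma \ref{primes} yields
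\begin{equation}\label{mass}
\sum_{p\in\mathcal{P}^{(i)}_x}g^{(i)}(p)=\frac\ell2+O_W(1).
\end{equation}
Let $\mathcal{S}_x$ be the set of tuples $(s^{(i)})_{i\leq J}$ with the following properties: each $s^{(i)}<Z$ is a squarefree product of primes from $\mathcal{P}_x^{(i)}$, there are $\nu_x$ prime factors in all, and these primes fill $G_x$.

\begin{theorem}\label{cover-thm}
If $W$ is a sufficiently large absolute constant, then for all $x\in\mathcal{X}$,
\[
\LL^{-J}\sum_{(s^{(i)})\in\mathcal{S}_x}\ \prod_{i\leq J}g^{(i)}(s^{(i)})\gg\frac1{x\sqrt\ell}.
\]
\end{theorem}
\begin{proof}
Let $\lambda$ be the total of the sums \eqref{mass} over $i\leq J$. Draw $\nu_x$ independent pairs $(i,p)$ with $p\in\mathcal{P}_x^{(i)}$, each with probability $g^{(i)}(p)/\lambda$. Let $s^{(i)}$ be the product of the primes drawn with label $i$. The sum in the theorem is $\lambda^{\nu_x}/\nu_x!$ times the probability that $(s^{(i)})\in\mathcal{S}_x$. By \eqref{stirling}, it suffices to show that this probability is at least $1/2$.

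For large $T$ we have $\nu_x/\lambda\leq3$, and the constants implied below do not depend on $W$. The probability that some prime is drawn twice is $\ll\sum_{p\geq W}p^{-2}\ll1/W$. The logarithm of the product of all the primes has mean $O(\LL/W)$. For the small primes alone the mean is $O(\ell/W)$. So with probability $1-O(1/W)$ the primes are distinct, their product is less than $Z$, and the product of the small ones is at most $x/5$.

Above each drawn prime, choose one of the two prime ideals at random. By Lemma \ref{primes}(2), the class of a large draw takes each value in $G_x$ with probability $h_x^{-1}(1+O(1/(W\ell)))$. Now condition on which draws are small and on their values. The classes of the large draws are independent, and their joint law is within $O(1/W)$ of the uniform law in total variation.

Suppose that there are $k$ small draws, and that they are distinct with product at most $x/5$. By Lemma \ref{small}, their subproducts give a set $S$ of $2^k$ classes. Lemma \ref{er} then applies to the $\nu_x-k$ large draws, by the choice of $\nu_x$. Altogether, $(s^{(i)})\in\mathcal{S}_x$ with probability at least $3/4-O(1/W)$.
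\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
We keep the notation of Section \ref{cover}, with $W$ now fixed. The two preceding theorems combine in a second moment argument.

\begin{proposition}\label{step}
There is an absolute $c_5>0$ such that the following holds with probability at least $c_5$, for all large $T$ and uniformly in $y$. For some $x\in\mathcal{X}$, the integers $\kappa_x^{(i)}(u^{(i)})$ with $i\leq J$ are $x$-norms, and their split prime divisors together fill $G_x$.
\end{proposition}
\begin{proof}
Let $\mathcal{F}_x$ be the union over $(s^{(i)})\in\mathcal{S}_x$ of the disjoint events $\bigcap_i\mathcal{E}^{(i)}_x(s^{(i)})$. Let $\mathcal{N}$ be the number of $x\in\mathcal{X}$ for which $\mathcal{F}_x$ occurs. It suffices to show that $\PP(\mathcal{N}>0)\gg1$. By independence of the families, \eqref{lower}, Theorem \ref{cover-thm} and \eqref{harmonic},
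\[
\EE\mathcal{N}\gg\sum_{x\in\mathcal{X}}\frac1{x\sqrt\ell}\gg1.
\]

Let $x_1\neq x_2$. For one family, multiply \eqref{upper} by $t_1^{\omega(s_1)}t_2^{\omega(s_2)}$, and sum over $s_1$ and $s_2$ composed of primes from $\mathcal{P}_{x_1}^{(i)}$ and $\mathcal{P}_{x_2}^{(i)}$ respectively. We have $e^{4/p}\rho(p)=g(p)+O(p^{-2})$ and $e^{4/p}\leq4$. By \eqref{mass}, the result is bounded coefficientwise by a constant multiple of
\[
\LL^{-2}e^{\Theta^{(i)}}\exp\big(\Lambda t_1+\Lambda t_2+4\Theta^{(i)}t_1t_2\big),\qquad\Lambda=\ell/2+O(1).
\]
Multiply these series over $i\leq J$ and extract the coefficient of $t_1^{\nu_1}t_2^{\nu_2}$, where $\nu_1=\nu_{x_1}$ and $\nu_2=\nu_{x_2}$. With $\lambda:=J\Lambda$ and $\Theta:=\sum_i\Theta^{(i)}(x_1,x_2)$, we obtain
\[
\begin{split}
\PP(\mathcal{F}_{x_1}\cap\mathcal{F}_{x_2})&\ll\LL^{-2J}e^{\Theta}\sum_{k\leq\min(\nu_1,\nu_2)}\frac{(4\Theta)^k}{k!}\frac{\lambda^{\nu_1-k}}{(\nu_1-k)!}\frac{\lambda^{\nu_2-k}}{(\nu_2-k)!}\\
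&\leq\LL^{-2J}\frac{\lambda^{\nu_1}}{\nu_1!}\frac{\lambda^{\nu_2}}{\nu_2!}\exp\Big(\Theta+\frac{4\Theta\nu_1\nu_2}{\lambda^2}\Big)\ll\frac{e^{37\Theta}}{x_1x_2\ell}.
\end{split}
\]
The last step uses \eqref{stirling} and $\nu_1,\nu_2\leq3\lambda$. We sum over $x_2$ in each dyadic interval by Lemma \ref{common}, using the Cauchy--Schwarz inequality when $J=2$, and then over $x_1$. This gives $\EE\mathcal{N}^2\leq\EE\mathcal{N}+O(1)$. Hence $\PP(\mathcal{N}>0)\geq(\EE\mathcal{N})^2/\EE\mathcal{N}^2\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_1,\dots,k_n$ be independent uniform integers in $(T/2,T]$. If $n=4$, apply Proposition \ref{step} to the two families of type $2$ given by $(k_1,k_2)$ and $(k_3,k_4)$. By Proposition \ref{criterion}(2), $\mathbf{k}\in\mathcal{T}_4$ with probability at least $c_5$.

Let $n\geq5$. Say that $(k_1,\dots,k_i)$ \emph{reaches} $x$ if $x$ is good and every matrix of trace $x$ in $\SL_2(\Z)$ is a product $A_1\cdots A_i$ of elements of $\SL_2(\Z)$ with traces $k_1,\dots,k_i$. Apply Proposition \ref{step} to a single family of type $2$. By Proposition \ref{criterion}(1), $(k_1,k_2)$ reaches some $x$ with probability at least $c_5$.

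Suppose that $(k_1,\dots,k_i)$ is given and reaches $y$. Apply Proposition \ref{step} to the family of type $1$ with parameter $y$ and variable $k_{i+1}$. With probability at least $c_5$ there is a good $x$ such that every matrix of trace $x$ is a product of matrices of traces $y$ and $k_{i+1}$. Then $(k_1,\dots,k_{i+1})$ reaches $x$. By induction, $(k_1,\dots,k_{n-3})$ reaches some $y$ with probability at least $c_5^{n-4}$.

Given such a $y$, apply Proposition \ref{step} to the family of type $1$ with variable $k_{n-2}$ together with the family of type $2$ with variable $(k_{n-1},k_n)$. With probability at least $c_5$ we get $(y,k_{n-2},k_{n-1},k_n)\in\mathcal{T}_4$. Factoring the matrix of trace $y$ shows that $\mathbf{k}\in\mathcal{T}_n$. So for all $n\geq4$ we have $\#\mathcal{T}_n(T)\geq c_5^{n-3}\lfloor T/2\rfloor^n$, which gives the first assertion.

The sets $\mathcal{T}_1$ and $\mathcal{T}_2$ satisfy $k_1=2$ and $k_1=k_2$ respectively. Let $(a,b,x)\in\mathcal{T}_3$ with $|x|\geq3$. By \eqref{param}, $\kappa(a,b,x)$ is the norm of an element of $K_x$. So there is no odd prime $p$ with $\big(\frac{x^2-4}p\big)=-1$ and $v_p(\kappa(a,b,x))=1$. This excludes a proportion
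\[
\frac{p-1}{2p}\cdot\frac{p+1}{p^2}\Big(1-\frac1p\Big)\gg\frac1p
\]
of the classes modulo $p^2$. Since $\sum_p1/p$ diverges, the Chinese remainder theorem shows that $\mathcal{T}_3$ has density zero.
\end{proof}

\appendix
\section{Uniform distribution of the zeros of $\kappa$}
Fix a family of type $j$, a value of $x$ as in Section \ref{prelim}, and a box $\mathcal{B}\subseteq(T/2,T]^j$. For $c\geq1$, put
\[
\Delta(c):=\#\{u\in\mathcal{B}\cap\Z^j:c\mid\kappa_x(u)\}-\rho(c)\operatorname{vol}\mathcal{B}.
\]

\begin{proposition}\label{level}
Let $l\mid8Q$ and $2Q\mid R$. Let $\mathcal{M}$ be the set of integers in a subinterval of $[1,T^{201/200}]$ that lie in a given class modulo $R$ prime to $2Q$. Then
\[
\sum_{c\in\mathcal{M}}\Delta(lc)\ll RT^{j-1/50}.
\]
\end{proposition}

In type $1$ we follow Hooley's treatment of roots of quadratic congruences \cite{Hoo}. We need uniformity in the discriminant, which we get by using Zagier's reduced forms \cite{Zag}. Recall that $Q\leq\LL^8$. Below, $e(t):=e^{2\pi it}$ and a bar denotes a modular inverse.

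\begin{proof}[Proof in type $2$]
Let $c$ be prime to $2Q$ and $\mathbf{h}\in\Z^2$. Detect $c\mid\kappa_x(u)$ by additive characters, group them by their order $c'\mid c$, and evaluate the Gauss sums in $u$. The terms of order $c'$ vanish unless $c/c'$ divides $\mathbf{h}$. In that case they add up to $\pm c/c'$ times a Kloosterman sum modulo $c'$, one of whose arguments is the unit $D_x$. By Weil's bound,
\[
\sum_{u\bmod c,\ c\mid\kappa_x(u)}e(\mathbf{h}\cdot u/c)\ll c^{1/2+\epsilon}\gcd(h_1,h_2,c)^{1/2}.
\]
Split $u$ into classes modulo $l$ and complete the sum in each class. This gives $\Delta(lc)\ll l^2T^\epsilon(Tc^{-1/2}+c^{1/2})$, and the sum over $c$ is $O(T^{8/5})$.
\end{proof}

\begin{proof}[Proof in type $1$]
We have $4\kappa_x(u)=w^2-Q$ with $w=2u-xy$. So for any $m\geq1$, the roots of $\kappa_x$ modulo $m$ correspond to the classes $w\bmod2m$ with $w^2\equiv Q\bmod4m$.

Consider the binary quadratic forms $[m,w,m']$ of discriminant $Q$ with all coefficients positive. Since $Q$ is not a square, $w\neq m+m'$. Call the form \emph{reduced} if $w>m+m'$. In that case $Q\geq w^2-(m+m')^2\geq w+m+m'$, so there are at most $Q^2$ reduced forms. If $w<m+m'$, then exactly one of
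\[
[m,\ w-2m,\ m+m'-w],\qquad[m+m'-w,\ w-2m',\ m']
\]
has positive coefficients, because $w>2\min(m,m')$. For a reduced form, neither has. The two elementary matrices freely generate the matrices in $\SL_2(\Z)$ with non-negative entries. It follows that each of our forms is uniquely
\[
f(vX+v'Y,\ tX+t'Y),\qquad v,v',t,t'\geq0,\quad vt'-tv'=1,
\]
with $f=[A,B,C]$ reduced. Then
\[
m=f(v,t),\qquad w=2m\frac{v'}v+B+2C\frac tv.
\]
Adding $(v,t)$ to $(v',t')$ adds $2m$ to $w$. Taking $w$ large in its class, we see that the roots modulo $m$ correspond bijectively to the triples $(f,v,t)$ with $f$ reduced, $v\geq1$, $t\geq0$, $\gcd(v,t)=1$ and $f(v,t)=m$. Consequently
\begin{equation}\label{triples}
\Delta(m)=\sum_{(f,v,t)}\big(\#\{v'\in\Z:v'\equiv-\bar t\bmod v,\ v'/v\in I_t\}-|I_t|\big),
\end{equation}
where $I_t$ is the interval $m^{-1}\big(\mathcal{B}-(B+xy)/2-Ct/v\big)$.

Sum \eqref{triples} over $m\in l\mathcal{M}$. We have $v,t\leq T^{0.503}$, and every summand is $O(1)$. So the triples with $v\leq T^{0.475}$ contribute $O(Q^2T^{0.978})$.

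Now fix $f$ and $v>T^{0.475}$, so that $m\geq T^{0.95}$. The condition $f(v,t)\in l\mathcal{M}$ confines $t$ to an interval and to at most $lR$ classes modulo $lR$. Cut the interval into $O(T^{0.503-1/3})$ blocks of length at most $T^{1/3}$. On a block, $m$ varies by $O(QT^{0.503+1/3})$, and so the endpoints of $I_t$ vary by $O(T^{-1/20})$.

Let $t$ run over the integers prime to $v$ in one block and one class. We detect the class by additive characters, complete the sum modulo $v$, and apply Weil's bound. This gives
\[
\sum_te(h\bar t/v)\ll v^{1/2+\epsilon}\gcd(h,v)^{1/2}.
\]
By the Erd\H{o}s--Tur\'an inequality, the summands in \eqref{triples} add up to $O(v^{1/2+\epsilon})$ if $I_t$ is replaced by any fixed interval. We enclose all the $I_t$ between two fixed intervals, at a cost of $O(T^{-1/20})$ for each $t$. The triples with $v>T^{0.475}$ therefore contribute
\[
\ll Q^2T^{1.006}\big(lR\,T^{-1/3+0.252}+T^{-1/20}\big)\ll RT^{0.96}.
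\]
Both contributions are $O(RT^{49/50})$.
\end{proof}

\end{document}
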